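\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Optimal $N\to M$ cloning of coherent states with linear optics and an off-line ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best single-clone fidelity with which any quantum operation can turn $N$ copies of a coherent state into $M$ clones. It equals the decay rate of an explicit average over a classical urn process, and it is reached unconditionally with beam splitters, homodyne detection and an ancilla prepared in advance. For one mode, Gaussian cloning is strictly suboptimal for all $M>N$. The optimal $1\to M$ fidelity is $1/2+(E-1)/(2M)+O(M^{-2})$, where $E$ is the Erd\H{o}s--Borwein constant. For $M$ or more modes the optimum is exactly $N/M$.
\end{abstract}

\maketitle

Quantum mechanics forbids perfect copies of an unknown state~\cite{wz,dieks} but allows approximate ones~\cite{bh}. For arbitrary pure states in finite dimension, the best way to make $M$ clones from $N$ originals is known, whether the clones are tested jointly or one at a time~\cite{werner}. For coherent states of light the joint test is also settled~\cite{cerf05,hera}. The single-clone test is harder, and it is the one that matters when the clones go to different receivers. It sets, for instance, the no-cloning threshold of teleportation~\cite{gg}.

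Among Gaussian operations, the best single-clone fidelity is $MN/(MN+M-N)$~\cite{ci,bf}. Andersen, Josse and Leuchs showed that the $1\to2$ value $2/3$ requires only beam splitters, homodyne detection and feedforward, and they measured about 65\%~\cite{ajl}. Their circuit was later extended to Gaussian $N\to M$ cloning~\cite{nm}. Cerf, Kr\"uger, Navez, Werner and Wolf showed that non-Gaussian operations do better~\cite{cerf05}. They reduced $1\to M$ cloning to an infinite-dimensional eigenvalue problem, obtained $0.6826$ for $M=2$ by numerical power iteration, and proposed to inject the eigenvector into an amplifier-based cloner. Lee \emph{et al.} gave amplifier and teleportation circuits for general $M$, leaving the optimization to numerics~\cite{lee}. To our knowledge no analytic solution has been given, even for $1\to2$, and the dependence of the optimum on $N$, $M$ and the number of modes has remained open.

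In this Letter we give an exact formula for the optimum for all $N$ and $M$, any number of modes and any weighting of the clones. We construct the ancilla that makes the linear circuit of Ref.~\cite{ajl} optimal. We then derive closed forms for many clones, for many originals and for many modes.

Let the input be $|\alpha\rangle^{\otimes N}$, where $|\alpha\rangle$ is an unknown coherent state of $D$ modes, and let $M>N\geq1$. Clone $j$ has state $\rho_j(\alpha)$ and fidelity $F_j(\alpha)=\langle\alpha|\rho_j(\alpha)|\alpha\rangle$. For weights $\lambda_j\geq0$ with unit sum we seek
\begin{equation}
F=\sup_{T}\,\inf_{\alpha\in\mathbb{C}^D}\sum_{j=1}^M\lambda_jF_j(\alpha),
\end{equation}
where $T$ runs over all quantum channels. Symmetric cloning means $\lambda_j=1/M$. We use the abbreviations
\begin{gather}
\eta=\frac NM,\qquad u=\frac1N-\frac1M,\qquad f=\frac1{1+u},\nonumber\\
p=\frac N{N+1},\qquad q=1-p .
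\end{gather}
For one mode, $p$ is the fidelity obtained by heterodyning the originals and preparing new states, and $f$ is the Gaussian optimum. A bar denotes the average over the $M$ values of an index, as in $\overline{w}=M^{-1}\sum_jw_j$.

The circuit is that of Refs.~\cite{ajl,nm}, with an ancilla in place of vacuum inputs, following the idea of Ref.~\cite{cerf05}. We describe it for one mode. The originals are merged into a mode $a$ of amplitude $\sqrt N\alpha$, which meets a vacuum mode $v$ on a beam splitter of transmittance $\eta$. The reflected field $r=\sqrt{1-\eta}\,a-\sqrt\eta\,v$ is mixed 50/50 with an ancilla mode $b$, and two homodyne detectors measure the commuting real and imaginary parts of $r-b^\dagger$. The outcome displaces the transmitted field with gain $g=\sqrt{(1-\eta)/\eta}$, which gives
\[
\sqrt\eta\,a+\sqrt{1-\eta}\,v+g(r-b^\dagger)=a/\sqrt\eta-g\,b^\dagger .
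\]
This field enters a balanced $M$-port splitter whose other $M-1$ ports carry the rest of the ancilla. The clones are
\begin{equation}
a_j=\frac a{\sqrt N}+n_j,\qquad n_j=c_j-\overline c-\sqrt u\,b^\dagger .
\end{equation}
Here the $M-1$ ports are written as the nonsymmetric combinations of $M$ modes $c_j$. The symmetric mode $\sqrt M\,\overline c$ drops out, and we keep it formally in vacuum.

Expand the projector on $|\alpha\rangle$ in displacement operators and average over $a$. The fidelity of clone $j$ is then independent of $\alpha$ and equals the ancilla expectation of
\begin{align}
k_j&=\int\frac{d^2\xi}{\pi}\,e^{-(1+1/N)|\xi|^2/2}\,e^{\xi n_j^\dagger-\xi^*n_j}\nonumber\\
&=f:\!e^{-fn_j^\dagger n_j}\!:\,.
\label{kj}
\end{align}
The second line uses the normal-ordering factor $e^{-(1-1/M+u)|\xi|^2/2}$. A vacuum ancilla gives $f$, and no mixture of coherent states gives more. For $D$ modes we use one circuit per mode with a joint ancilla. The weighted fidelity is the expectation of
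\[
K=\sum_j\lambda_jk_j^{\otimes D},\qquad 0\leq K\leq1 .
\]

The solution is expressed through the following process. There are $M$ urns, each initially holding mass $1/M$. In each step we pick urn $j$ with probability $\lambda_j$, empty it, multiply the removed mass by $M/N$, and share the result equally among all urns. The vector of masses $x$ thus changes to $A_jx$, where
\begin{equation}
(A_jx)_j=\frac{x_j}N,\qquad (A_jx)_i=x_i+\frac{x_j}N\quad(i\neq j).
\label{urn}
\end{equation}
Let $S_n$ be the total mass $|x|=\sum_ix_i$ after $n$ independent steps, and put
\begin{equation}
Z_n=\mathbb{E}\big[S_n^{-D}\big].
\end{equation}

{\it Theorem 1:} For all $N<M$, all $D$ and all weights,
\begin{equation}
F=\lim_{n\to\infty}Z_n^{1/n}=\lim_{n\to\infty}\frac{Z_{n+1}}{Z_n}.
\label{main}
\end{equation}
With the normalized ancilla $K^n|0\rangle$, the linear circuit has fidelity $Z_{2n+1}/Z_{2n}$, which increases to $F$. For symmetric cloning of one mode, these ancillas converge to a state that attains $F$, and
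\begin{equation}
Z_n\leq F^n\leq(N+1)Z_n\quad\text{for all }n.
\label{rate}
\end{equation}

The proof has three stages. We first construct the ancillas, then show that no machine does better, and finally prove convergence.

{\it Preparation:} For $\nu>0$ define
\begin{equation}
\Omega_j^\nu=\nu\!\int\!\frac{d^2\alpha}{\pi}\,
|\sqrt\nu\alpha^*\rangle\langle\sqrt\nu\alpha^*|_b\otimes|\alpha\rangle\langle\alpha|_{c_j},
\label{omega}
\end{equation}
so that $0\leq\Omega_j^\nu\leq1$. Its expectation in a coherent state $|\beta\rangle_b|\chi\rangle_{c_j}$ is
\[
\frac\nu{\nu+1}\exp\Big(-\frac\nu{\nu+1}\big|\chi-\beta^*/\sqrt\nu\big|^2\Big).
\]
Comparison with Eq.~(\ref{kj}) shows that $k_j$ is the compression of $\Omega_j^{1/u}$ to the vacuum of the symmetric mode.

Consider the unnormalized two-mode squeezed vacua $|t\rangle=\exp(b^\dagger\sum_it_ic_i^\dagger)|0\rangle$, with real $t_i$ and $\sum_it_i^2<1$. Equation~(\ref{omega}) gives
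\begin{multline*}
\Omega_j^\nu|t\rangle=\nu\!\int\!\frac{d^2\alpha}\pi\,e^{-(\nu+1-\sqrt\nu t_j)|\alpha|^2}\\
\times\exp\Big[\sqrt\nu\alpha^*b^\dagger+\alpha\Big(c_j^\dagger+\sqrt\nu\sum_{i\neq j}t_ic_i^\dagger\Big)\Big]|0\rangle .
\end{multline*}
Its overlap with any coherent state is a convergent Gaussian integral, and we obtain
\begin{gather}
\Omega_j^\nu|t\rangle=R\,|t'\rangle,\qquad R=\frac\nu{\nu+1-\sqrt\nu\,t_j},\nonumber\\
t'_j=R/\sqrt\nu,\qquad t'_i=R\,t_i\quad(i\neq j).
\label{step}
\end{gather}
The vector $|t'\rangle$ is normalizable because $\Omega_j^\nu$ is bounded.

Now take $\nu=1/u$ and $\overline t=0$, and label the vectors by $w_i=u-\sqrt u\,t_i$. Compression subtracts $\overline{t'}=Rw_j/(M\sqrt u)$ from each $t'_i$. Using $u+1/M=1/N$, we find
\begin{equation}
k_j|w\rangle=R_j\,|R_jA_jw\rangle,\qquad R_j=\frac1{1+w_j}.
\label{kw}
\end{equation}
This is the urn process with $w=Mu\,x/|x|$, since $|A_jx|=(1+w_j)|x|$. The vacuum corresponds to equal masses, and the factors $R_j$ along a history multiply to $1/S_n$. If $w^{(n)}$ is the label after $n$ steps, then
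\begin{equation}
K^n|0\rangle=\mathbb{E}\big[S_n^{-D}\,|w^{(n)}\rangle^{\otimes D}\big],\quad
\langle0|K^n|0\rangle=Z_n .
\label{ancilla}
\end{equation}
The ancilla is therefore an explicit finite superposition of squeezed vacua. For equal weights it is permutation invariant, so all clones have the same fidelity.

By Eq.~(\ref{ancilla}), the $Z_n$ are the moments of the spectral measure of $K$ in the vacuum. Hence $Z_{n+1}/Z_n$ and $Z_n^{1/n}$ both increase to the top $\Lambda$ of its support. The ancilla $K^n|0\rangle$ has fidelity $Z_{2n+1}/Z_{2n}$, and so $F\geq\Lambda$.

{\it Optimality:} We probe an arbitrary machine $T$ with half of a two-mode squeezed state, as is done for quantum benchmarks~\cite{bench}. Merging the originals is reversible, so we may take the input of $T$ to be $|\sqrt N\alpha\rangle$. Fix $\kappa>0$, put $\nu=N+\kappa$, and let
\[
|\Psi\rangle=\sqrt{\kappa/\nu}\,\sum_m(N/\nu)^{m/2}|m\rangle_b|m\rangle_a .
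\]
Then ${}_b\langle\sqrt\nu\alpha^*|\Psi\rangle=\sqrt{\kappa/\nu}\,e^{-\kappa|\alpha|^2/2}|\sqrt N\alpha\rangle$. The weighted fidelity, averaged with density $(\kappa/\pi)^De^{-\kappa|\alpha|^2}$, is therefore
\begin{equation}
F_{\rm av}={\rm Tr}\big[H\,({\rm id}\otimes T)(|\Psi\rangle\langle\Psi|^{\otimes D})\big]\leq\|H\|,
\label{fav}
\end{equation}
where $H=\sum_j\lambda_j(\Omega_j^\nu)^{\otimes D}$ and the $c_j$ now stand for the outputs of $T$.

A Perron--Frobenius argument reduces $\|H\|$ to vacuum moments. In the position representation, with coordinates $y_b$ and $y_j$, the integrand of Eq.~(\ref{omega}) is a positive Gaussian independent of ${\rm Im}\,\alpha$, times the phase
\[
\exp\big\{i\sqrt2\,{\rm Im}\,\alpha\,[\,y_j-y_j'-\sqrt\nu(y_b-y_b')]\big\}.
\]
Integration over ${\rm Im}\,\alpha$ turns the phase into a delta function. Thus $H$ maps nonnegative wave functions to nonnegative ones. A bounded, compactly supported unit vector $\psi$ is dominated pointwise by some multiple $C$ of the vacuum wave function. With Jensen's inequality this gives
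\[
\langle\psi|H|\psi\rangle^n\leq\langle\psi|H^n|\psi\rangle\leq C^2\langle0|H^n|0\rangle .
\]
Such vectors are dense, so $\|H\|=\lim_n\langle0|H^n|0\rangle^{1/n}$.

To bound these moments, iterate Eq.~(\ref{step}) from $t=0$. The variables $z_i=\sqrt\nu\,t_i$ obey $z_j'=R$ and $z'_i=Rz_i$, with $1/R=1+(1-z_j)/\nu$, so they remain in $[0,1]$. Let $s$ be the product of the factors $1/R$ met so far, and put $x_i=s(1-z_i)/M$. One step gives
\[
s'=s+\frac{Mx_j}\nu,\qquad x'_j=\frac{x_j}\nu,\qquad x_i'=x_i+\frac{x_j}\nu .
\]
This is Eq.~(\ref{urn}) with $\nu$ in place of $N$, and each matrix entry is at least $N/\nu$ times that of $A_j$. After $n$ steps, $s\geq|x|\geq(N/\nu)^nS_n$. It follows that
\[
\langle0|H^n|0\rangle=\mathbb{E}[s^{-D}]\leq(\nu/N)^{nD}Z_n ,
\]
and hence
\begin{equation}
F_{\rm av}\leq(1+\kappa/N)^D\Lambda .
\label{finite}
\end{equation}
A worst case cannot exceed an average. Letting $\kappa\to0$ gives $F\leq\Lambda$ and proves Eq.~(\ref{main}).

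{\it Convergence:} Take $D=1$ and equal weights, so that $F\geq Z_1=f$. The maps $w\mapsto R_jA_jw$ preserve the polytope
\[
W=\{w:\ 0\leq w_i\leq1/N,\ \overline w=u\}.
\]
On functions on $W$ define
\begin{equation}
(L\varphi)(w)=\frac1M\sum_jR_j\,\varphi(R_jA_jw).
\end{equation}
Then $(L^n1)(w)$ is the mean of $1/S_n$ for initial masses $x=w/(Mu)$. It is a convex, permutation-invariant function of $w$. Its minimum is therefore $Z_n$, at the center, and its maximum $Y_n$ is taken at a vertex. From $Z_{kn}\leq Y_n^k$ and $k\to\infty$ we get $F^n\leq Y_n$.

At a vertex, $N$ urns are empty and the others hold $1/(M-N)$. Picking an empty urn changes nothing. Picking another leaves at least $1/[N(M-N)]$ in every urn. Consequently
\begin{equation}
Y_n\leq\eta Y_{n-1}+N(1-\eta)^2Z_{n-1}.
\label{Y}
\end{equation}
The sequence $Z_n/F^n$ decreases to the weight $\theta$ of the spectral measure at the point $F$. Moreover,
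\[
F-\eta\geq f-\eta=f(1-\eta)(1-1/M)\geq f(1-\eta)^2 .
\]
Dividing Eq.~(\ref{Y}) by $F^n$ and iterating, we obtain
\begin{equation}
1\leq\limsup_n\frac{Y_n}{F^n}\leq\frac{N(1-\eta)^2\,\theta}{F-\eta}\leq\frac{N\theta}f .
\label{Ylim}
\end{equation}
Thus $\theta\geq f/N\geq1/(N+1)$, which proves Eq.~(\ref{rate}). By the spectral theorem, $F^{-n}K^n|0\rangle$ converges to an eigenvector with eigenvalue $F$ and squared norm $\theta>0$. This completes the proof of Theorem 1.

As an example, for $1\to2$ cloning the numbers $2S_n$ run through the rows
\[
3,3;\qquad4,5,5,4;\qquad5,7,8,7,7,8,7,5;\qquad\dots
\]
These are the denominators of the Farey tree. The constant $0.6826$ of Ref.~\cite{cerf05} is thus the limiting factor by which their mean reciprocal shrinks from row to row. Sums of this kind are the partition functions of the Farey spin chains~\cite{knauf,farey}, with $D$ as the inverse temperature.

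A few terms already give good cloners. The best superposition of $|0\rangle$ and $K|0\rangle$ has as its fidelity the larger root $\phi$ of
\[
(Z_2-Z_1^2)\phi^2-(Z_3-Z_1Z_2)\phi+Z_1Z_3-Z_2^2=0 .
\]
For $1\to2$ we have $(Z_1,Z_2,Z_3)=(\frac23,\frac9{20},\frac{171}{560})$ and $\phi>0.681$. For $1\to3$ the moments are $(\frac35,\frac{23}{63},\frac{6661}{29835})$ and $\phi>0.613$, compared with the Gaussian value $0.6$. The next result gives the size of this advantage in general.

{\it Theorem 2:} For symmetric cloning of one mode and all $M>N$,
\begin{equation}
\bigg|F-p-\frac pM\sum_{k=1}^\infty\frac{(pq)^k}{1-p^k}\bigg|\leq\frac{4N}{3M^2},
\label{largeM}
\end{equation}
and
\begin{equation}
p^8\gamma\leq F-f\leq\frac\gamma{p^4},\qquad\gamma=\frac{(M-N)^2}{NM^2(2M-N)} .
\label{gain}
\end{equation}

Equation~(\ref{gain}) shows that the Gaussian cloner is never optimal. It also gives $F-f=\gamma\,[1+O(1/N)]$, uniformly in $M$. In Eq.~(\ref{largeM}), Gaussian cloning accounts only for the term $k=1$, because $f=p+p^2/M+O(M^{-2})$. For a single original the full series gives
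\begin{gather}
F=\frac12+\frac{E-1}{2M}+O(M^{-2}),\\
E=\sum_{k\geq1}\frac1{2^k-1}=1.6066\ldots\nonumber
\end{gather}
The coefficient of $1/M$ is $0.3033\ldots$ instead of $1/4$. The margin over measuring and preparing thus remains 21\% larger than the Gaussian margin as $M\to\infty$.

Both bounds come from a stationary measure of $L$. The map $\mu\mapsto(\mu\circ L)/\mu(L1)$ is weakly continuous on the probability measures on $W$, so it has a fixed point $\mu$ by the Schauder--Tychonoff theorem. The $n$th power of $\mu(L1)$ equals $\mu(L^n1)$ and lies between $Z_n$ and $Y_n$. By Eqs.~(\ref{rate}) and (\ref{Ylim}), $\mu(L1)=F$. Hence for every continuous $\varphi$,
\begin{equation}
\int L\varphi\,d\mu=F\int\varphi\,d\mu,\qquad F=\int\overline R\,d\mu .
\label{stat}
\end{equation}
Now put $z_i=1-Nw_i\in[0,1]$, so that $\overline z=\eta$ and $R_j=p/(1-qz_j)$. Each power $R_j^l$, $l\geq1$, is convex in $z_j$. Jensen's inequality and the chord bound give
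\begin{equation}
f^l\leq\overline{R^l}\leq\eta+(1-\eta)p^l .
\label{chord}
\end{equation}
In particular, $F\leq p+q\eta=1-pu$.

{\it Many clones:} Let $m_k=\int\overline{z^k}\,d\mu$, so that $F=p+p\sum_{k\geq1}q^km_k$. Step $j$ sends $z_j$ to $R_j$ and every other $z_i$ to $R_jz_i$. Equation~(\ref{stat}) with $\varphi=\overline{z^k}$ therefore reads
\[
Fm_k=\int\Big[\overline{R^{k+1}}\Big(\overline{z^k}+\frac1M\Big)-\frac1M\overline{R^{k+1}z^k}\Big]d\mu .
\]
After rearrangement,
\begin{multline*}
p(1-p^k)m_k-\frac{p^{k+1}}M\\
=\int\big(\overline{R^{k+1}}-p^{k+1}\big)\Big(\overline{z^k}+\frac1M\Big)d\mu\\
-\Big[(F-p)m_k+\frac1M\int\overline{R^{k+1}z^k}\,d\mu\Big].
\end{multline*}
We have $\overline{z^k}\leq\eta$, $1/M\leq\eta$ and $R_j\leq1$. With Eq.~(\ref{chord}), both the first integral and the square bracket lie in $[0,2\eta^2]$. Thus $pm_k$ differs from $p^{k+1}/[M(1-p^k)]$ by at most $2\eta^2/(1-p^k)$. For $k=1$ the difference vanishes, since $m_1=\eta$. The total error is at most
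\[
2\eta^2\sum_{k\geq2}\frac{q^k}{1-p^2}=\frac{2N}{(1+p)M^2}\leq\frac{4N}{3M^2},
\]
which proves Eq.~(\ref{largeM}).

{\it Non-Gaussian advantage:} Put $\delta_j=w_j-u$ and $V=\int\overline{\delta^2}\,d\mu$. The identity $R_j=f-f^2\delta_j+f^2R_j\delta_j^2$ and Eq.~(\ref{stat}) give $F-f=f^2\int\overline{R\delta^2}\,d\mu$. Since $f$ and $R_j$ lie in $[p,1]$,
\begin{equation}
p^3V\leq F-f\leq V .
\label{FV}
\end{equation}
Step $j$ sets $w_j$ to zero, adds a common constant to all entries, and rescales them by $R_j$. The new variance is $R_j^2[\,\overline{\delta^2}+(u^2-\delta_j^2)/M-w_j^2/M^2]$, so
\begin{equation}
FV=\int\bigg[\overline{R^3}\;\overline{\delta^2}+\frac{\overline{R^3(u^2-\delta^2)}}M-\frac{\overline{R^3w^2}}{M^2}\bigg]d\mu .
\label{var}
\end{equation}
We compare $V$ with $\gamma=u^2/(2Mu+1)$.

For the upper bound, Eq.~(\ref{chord}) gives $\overline{R^3}\leq1-u(p+p^2+p^3)$, while $F\geq f=1-uf$. Hence
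\[
F-\overline{R^3}\geq u(p+p^2+p^3-f)\geq2p^4u .
\]
For $N=1$ the last step follows from $f\leq2/3$. For $N\geq2$ it follows from $f\leq1$ and
\[
p+p^2+p^3-1-2p^4=q(2p^3+p^2-1)\geq0 .
\]
Dropping the last term of Eq.~(\ref{var}) now gives $2p^4uV\leq(u^2-p^3V)/M$, and so $V\leq\gamma/p^4$.

For the lower bound, $R_j$ decreases with $\delta_j$ and $\overline\delta=0$, so $\overline{R^3\delta}\leq0$. It follows that $\overline{R^3w^2}\leq u^2\overline{R^3}+\overline{\delta^2}$. With $\overline{R^3}\geq f^3$, Eq.~(\ref{var}) yields
\[
\Big[M(F-f^3)+1+\frac1M\Big]V\geq f^3u^2\Big(1-\frac1M\Big).
\]
We have $F\leq1-pu$, $f^3\geq1-3u$ and $1/M\leq q$. The bracket is therefore at most $(1+q)(2Mu+1)\leq(2Mu+1)/p$, and the right side is at least $p^4u^2$. Thus $V\geq p^5\gamma$. Together with Eq.~(\ref{FV}), these two bounds prove Eq.~(\ref{gain}) and complete Theorem 2.

For several modes, the cloner competes with a trivial strategy, which hands the originals to $N$ randomly chosen receivers. With enough modes this strategy cannot be improved.

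{\it Theorem 3:} If $D\geq M$, the symmetric optimum is exactly $F=N/M$. For general weights it is the sum of the $N$ largest $\lambda_j$. When $M=N+1$, the symmetric optimum equals $N/M$ only if $D\geq M$.

{\it Many modes:} The matrix $A_j$ has determinant $1/N$. It maps the positive orthant onto the part of the orthant in which coordinate $j$ is smallest. These $M$ parts tile the orthant up to sets of measure zero. By induction, so do the images under the $M^n$ products $A=A_{j_n}\cdots A_{j_1}$. With $e_i$ the unit vectors, a change of variables gives
\[
1=\int_{\mathbb{R}_+^M}e^{-|x|}d^Mx=N^{-n}\sum_A\prod_{i=1}^M\frac1{|Ae_i|}.
\]
The arithmetic mean of the numbers $|Ae_i|$ is $S_n$, so their product is at most $S_n^M$. As $S_n\geq1$, equal weights and $D\geq M$ give
\[
Z_n\leq M^{-n}\sum_AS_n^{-M}\leq(N/M)^n .
\]
Theorem 1 implies $F\leq N/M$, and the trivial strategy attains this value.

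For general weights, the optimum is approached by our circuit, whose fidelities do not depend on $\alpha$. They obey $F_j\leq1$ and, by the symmetric case, $\sum_jF_j\leq N$. It is therefore optimal to serve the $N$ receivers of largest weight. Finally, for $M=N+1$ and $D\leq N$, the vacuum ancilla gives $f^D\geq e^{-Nu}=e^{-1/M}>N/M$. This proves Theorem 3.

In particular, a coherent pulse with unknown amplitudes in both polarizations has a $1\to2$ cloning limit of exactly $1/2$. Cloning each polarization separately gives only $0.6826^2\approx0.466$. In this case the threshold $D=2$ coincides with the known phase transition of the Farey chain~\cite{farey}.

So far the input amplitude was unrestricted, whereas an experiment uses an ensemble of finite width. For a Gaussian ensemble with $1/\kappa$ photons per mode on average, Eq.~(\ref{finite}) limits the resulting gain to a factor $(1+\kappa/N)^D$. This is 2\% for one single-mode original with 50 photons. The same bound holds for the fidelity conditioned on success in a heralded machine such as that of Ref.~\cite{haw}, because heralding only replaces the state in Eq.~(\ref{fav}) by another normalized state. We have assumed ideal detectors, and we have not designed a source for the ancilla. Its preparation needs nonclassical light, but it is independent of the input and can be completed beforehand, so that no input is discarded.

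In conclusion, the optimal single-clone fidelity for coherent states is given by Eq.~(\ref{main}) for all numbers of originals, clones and modes. Linear optics and homodyne feedforward reach it, with the ancillas of Eq.~(\ref{ancilla}). The formula is a limit of finite sums, and we have evaluated it exactly for $D\geq M$ and asymptotically for one mode with large $M$ or large $N$. The smallest number of modes at which cloning becomes trivial remains to be found for $M>N+1$.

\end{document}
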